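\documentclass[preprint,prd]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exact spectrum and optimal energy gap of simply constant color flux tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the complete quark spectrum in a bag-walled tube of arbitrary smooth cross section, for every constant gauge potential whose field is chromoelectric and longitudinal, and for every color representation. The earlier formula of Mamedov, Singleton and Turkoz is recovered as the heavy quark limit of a special case. We then prove that all levels obey $|E|\ge\kappa\mu_1$, where $\mu_1$ is the lowest level of the empty tube and $\kappa$ is a number that does not change when the potential is scaled up. For three colors $\kappa$ is the best possible constant for each individual potential, and we give an explicit test for when it is positive. We also obtain the secular equation of axially symmetric tubes with chromomagnetic fields, and show that the gap of a color doublet stays open for any bounded positive transverse profile of the field.
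\end{abstract}

\maketitle

\section{Introduction}

The behavior of quarks in a tube of classical color field matters in several settings: (i) in string models of hadron production, where the tube breaks by pair creation \cite{casher}; (ii) in the glasma stage of heavy ion collisions \cite{lappi}; (iii) for the electric strings of Yang-Mills-Higgs theory \cite{vach}. This behavior is not fixed by the field strength. A uniform field can come from a potential linear in the coordinates, or from constant, non-commuting potentials \cite{brown}. The latter are called {\em simply} constant.

Mamedov, Singleton and Turkoz \cite{mst} gave a quark spectrum for a simply constant chromoelectric tube. They took a circular cross section, two orthogonal potentials in an $SU(2)$ subgroup, and a wave function that vanishes at the wall. We will see that the first order Dirac equation has no solution with this last property, so the wall has to be treated differently.

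In this article we use the MIT bag wall \cite{mit} and remove the restrictions on the potential and the shape. The new results are: (i) the complete spectrum, \eqref{secular}, for all simply constant longitudinal chromoelectric fields, with the explicit form \eqref{sextic} for $SU(3)$; (ii) a lower bound, \eqref{bound}, on the energy gap which holds however strong the field is; (iii) a proof that for three colors this bound is optimal for every potential, \eqref{sharp}, together with a complete classification of the potentials for which it is positive; (iv) the secular equation \eqref{bessel} for axially symmetric tubes with chromomagnetic fields, a case left open in \cite{mst}, and a gap bound, \eqref{profilebound}, for non-uniform fields.

The previous work known to us on quarks in simply constant chromoelectric fields concerns $SU(2)$ potentials. In infinite space their dispersion relation is given in \cite{akhoury}, and the absence of Schwinger pair creation in $3+1$ dimensions goes back to \cite{brown}. Pair creation was reconsidered in \cite{loewe}, where it is pointed out that a full $SU(3)$ calculation would involve all eight generators. Gluon fluctuations in these backgrounds are studied in \cite{vach,bazak}. For an Abelian field in a circular bag, Pavel and Brink \cite{pavel} separated the transverse and longitudinal motion, and our first step is a matrix version of their separation. The transverse problem is the Dirac billiard of \cite{berry}. Throughout, the color field is a fixed classical background and the tube is straight and infinitely long.

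\section{Quarks in a general chromoelectric flux tube}

Let the tube lie along the $x$-axis, with a bounded, smooth cross section $\Omega$ in the $(y,z)$ plane. For a quark of mass $M\ge0$ and longitudinal momentum $p$ the Hamiltonian is
\begin{equation}
\label{ham}
H=\alpha_x(p+A_x)+\alpha_y(p_y+A_y)+\alpha_z(p_z+A_z)+\beta M+A_0 .
\end{equation}
The $A$'s are traceless Hermitian $N\times N$ matrices, where $N$ is the dimension of the color representation. The coupling constant is absorbed in them. With two commuting sets of Pauli matrices, $\sigma_i$ and $s_i$, we choose
\begin{equation}
\alpha_x=\sigma_3,\qquad \alpha_y=\sigma_1s_1,\qquad \alpha_z=\sigma_1s_2,\qquad \beta=\sigma_1s_3 .
\end{equation}

First we show that the whole spinor cannot vanish at the wall, using a standard weighted estimate. For $t>0$ the operator ${\cal D}=\partial_y+i\partial_z-t(y+iz)$ satisfies ${\cal D}^\dagger{\cal D}={\cal D}{\cal D}^\dagger+4t\ge4t$. Applying this to $e^{tr^2/2}f$ and to its complex conjugate, with $r^2=y^2+z^2$, gives
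\begin{equation}
\label{carleman}
\int e^{tr^2}|(\partial_y\pm i\partial_z)f|^2\ \ge\ 4t\int e^{tr^2}|f|^2
\end{equation}
for every compactly supported $f$ with square integrable first derivatives. Any solution of $H\Psi=E\Psi$ with bounded potentials obeys $|(s_1p_y+s_2p_z)\Psi|\le C|\Psi|$ pointwise, for some constant $C$. If $\Psi$ vanishes at the wall we can extend it by zero and apply \eqref{carleman} to each component. Taking $4t>C^2$ gives $\Psi=0$. Thus the wave functions of \cite{mst}, which were obtained from a higher order equation, are not eigenstates of the Dirac Hamiltonian.

We impose instead the bag condition $-i\beta(\boldsymbol\alpha\cdot{\bf n})\Psi=\Psi$, with ${\bf n}$ the outward normal. In our representation it reads
\begin{equation}
\label{bag}
-is_3(s_1n_y+s_2n_z)\Psi=\Psi\qquad\text{on }\partial\Omega ,
\end{equation}
and involves neither the $\sigma_i$ nor color. With this condition the two-component operator
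\begin{equation}
d=s_1p_y+s_2p_z+Ms_3
\end{equation}
is self-adjoint on the Sobolev space $H^1(\Omega)$ and has compact resolvent \cite{benguria}. The map $\phi\to s_1\phi^*$ preserves \eqref{bag} and reverses the sign of $d$, so the eigenvalues come in pairs $\pm\mu_n$. Integration by parts gives the familiar identity
\begin{equation}
\label{balance}
\re\langle s_3\phi,d\phi\rangle=M\|\phi\|^2+\frac12\oint_{\partial\Omega}|\phi|^2 .
\end{equation}
The last term cannot vanish for an eigenfunction, and hence $M<\mu_1\le\mu_2\le\dots$

For a circle of radius $r_0$ the eigenfunctions with $\mu>0$ have the components $J_m(kr)e^{im\varphi}$ and $ik(\mu+M)^{-1}J_{m+1}(kr)e^{i(m+1)\varphi}$. Then \eqref{bag} gives the known condition \cite{pavel,berry}
\begin{equation}
\label{disc}
kJ_{m+1}(kr_0)=(\mu+M)J_m(kr_0),\qquad \mu=\sqrt{k^2+M^2},\qquad k>0,\quad m\in\mathbb Z .
\end{equation}

Now let the potentials be constant, so that the field strengths are their commutators. If the only non-zero field is the longitudinal chromoelectric one, then $A_y$ and $A_z$ commute with each other and with $A_0$ and $A_x$. The gauge transformation $\exp[-i(yA_y+zA_z)]$ removes them without changing $A_0$, $A_x$ or \eqref{bag}. The general background is therefore an arbitrary pair of matrices
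\begin{equation}
X=A_x+A_0,\qquad Y=A_x-A_0 ,
\end{equation}
and $H=\sigma_3(p+A_x)+\sigma_1d+A_0$. This operator commutes with $d$. Expanding in the complete set of eigenfunctions of $d$ turns $H$ into a direct sum of the $2N\times2N$ Hermitian matrices
\begin{equation}
\label{h}
h(p,\mu)=\begin{pmatrix}p+X&\mu\\ \mu&-p-Y\end{pmatrix},\qquad \mu=\pm\mu_n .
\end{equation}
The two signs of $\mu$ are related by conjugation with $\sigma_3$. The energies are thus exactly the roots of
\begin{equation}
\label{secular}
\det\left[(p+X-E)(p+Y+E)+\mu_n^2\right]=0,\qquad n=1,2,\dots
\end{equation}
For each $p$ and $n$ there are $2N$ real roots, each to be counted twice, and the corresponding states are complete. The shape of the tube and the quark mass enter only through the $\mu_n$.

For $SU(3)$ quarks the determinant can be written out. Let $X_i$ and $Y_j$ be the eigenvalues of $X$ and $Y$ in increasing order, and let $U_{ij}=\langle X_i|Y_j\rangle$ be the overlaps of their eigenvectors. Put $\xi_i=p+X_i-E$ and $\chi_j=p+Y_j+E$. Let $\hat\xi_i$ be the product of the two $\xi$'s other than $\xi_i$, and likewise for $\hat\chi_j$. For $3\times3$ matrices $\det(Z+t)=t^3+t^2\tr Z+t\tr({\rm adj}\,Z)+\det Z$, and the adjugate of a product is the reversed product of the adjugates. So \eqref{secular} becomes
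\begin{equation}
\label{sextic}
\mu_n^6+\sum_{i,j}|U_{ij}|^2\left(\mu_n^4\,\xi_i\chi_j+\mu_n^2\,\hat\xi_i\hat\chi_j\right)+\xi_1\xi_2\xi_3\,\chi_1\chi_2\chi_3=0 .
\end{equation}

In the background of \cite{mst} one color is free. On the other two, up to a constant color rotation,
\begin{equation}
\label{doublet}
A_0=a\tau_1,\qquad A_x=b\tau_2,\qquad a,b\ge0,\qquad c\equiv\sqrt{a^2+b^2}>0 .
\end{equation}
Here the $\tau_i$ are color Pauli matrices, and $a={\cal G}_1/2$, $b={\cal G}/2$ in the notation of that paper. In this case $h^2=p^2+\mu^2+c^2+2bp\tau_2+2a\tau_1(p\sigma_3+\mu\sigma_1)$. The last two terms anticommute, which gives
\begin{equation}
\label{doubletspec}
E^2=p^2+\mu_n^2+c^2\pm2\sqrt{c^2p^2+a^2\mu_n^2}.
\end{equation}
Both signs of $E$ occur, since $\sigma_2\tau_2$ anticommutes with $h$. The formula of \cite{mst} is \eqref{doubletspec} with $\mu^2=k^2+M^2$ and $J_m(kr_0)=0$, which is the limit $Mr_0\to\infty$ of \eqref{disc}. For light quarks the difference is large. At $M=0$ the lowest root of \eqref{disc} is $kr_0\approx1.435$ \cite{berry}, whereas the first zero of $J_0$ is $2.405$.

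\section{Energy gap of the chromoelectric flux tube}

Let $\Delta(\mu)$ be the smallest modulus of an eigenvalue of $h(p,\mu)$ as $p$ varies. The gap of the tube is $\Delta_\Omega=\inf_n\Delta(\mu_n)$. When the negative levels are filled, exciting a pair costs at least $2\Delta_\Omega$. Treating $A_0$ as a perturbation gives only $\Delta_\Omega\ge\mu_1-\|A_0\|$, which says nothing for strong potentials or wide tubes.

For the doublet \eqref{doublet} the gap can be found directly. With $q=\sqrt{c^2p^2+a^2\mu^2}\ge a\mu$, the lower branch of \eqref{doubletspec} is $E^2=(q/c-c)^2+\mu^2b^2/c^2$. Therefore
\begin{equation}
\label{doubletgap}
\Delta(\mu)=\begin{cases}\mu b/c, & a\mu\le c^2,\\[2pt] \sqrt{(\mu-a)^2+b^2}, & a\mu\ge c^2 .\end{cases}
\end{equation}
This is at most $\mu$, and for $b>0$ it is strictly increasing. So $\Delta_\Omega=\Delta(\mu_1)$, also when the free third color is included. If $a$ and $b$ are scaled up together, the gap stops falling at the fraction $b/c$ of its empty tube value. We now ask which other potentials behave in this way.

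Suppose first that $X$ and $Y$ have different spectra. Fix a real $E$ and an index $i$, and set $\delta_i=(X_i-Y_i)/2-E$. At $p=-(X_i+Y_i)/2$ the matrix $h(p,0)-E$ has $N+1$ eigenvalues that are at least $\delta_i$. They are $p+X_j-E$ for $j\ge i$ and $-p-Y_j-E$ for $j\le i$. In the same way it has $N+1$ eigenvalues that are at most $\delta_i$. Switching on $\mu>0$ moves each ordered eigenvalue by at most $\mu$. If $\mu<|\delta_i|$, then $h-E$ has at least $N+1$ eigenvalues of one sign at this $p$. At large $p$ it has $N$ of each sign, so a band crosses $E$ in between. Choosing for each $E$ the largest $|\delta_i|$, we find that the spectrum is the whole real line whenever
\begin{equation}
\label{gapless}
\mu_1<\tfrac14\left[\max_i(X_i-Y_i)-\min_i(X_i-Y_i)\right].
\end{equation}
The right side is positive, because $X$ and $Y$ are traceless, and it grows in proportion to the potential. Such a background always closes the gap once it is strong enough.

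If the spectra agree, there are unitary matrices $U$ with $UX=YU$. Write $\re U=(U+U^\dagger)/2$, let $\lambda_{\min}$ denote the lowest eigenvalue, and define
\begin{equation}
\label{kappa}
\kappa=\max\left\{\lambda_{\min}(\re U)\ :\ U\text{ unitary},\ UX=YU\right\}.
\end{equation}
We put $\kappa=0$ if this maximum is negative or if the spectra differ. Thus $0\le\kappa\le1$, and $\kappa$ measures how close to the identity a color rotation taking $X$ to $Y$ can be. Multiplying the potential by a positive number does not change it.

When $\kappa>0$, take a maximizing $U$. Direct multiplication shows that
\begin{equation}
W=\begin{pmatrix}0&U^\dagger\\U&0\end{pmatrix}\qquad\text{satisfies}\qquad
hW+Wh=2\mu\begin{pmatrix}\re U&0\\0&\re U\end{pmatrix}.
\end{equation}
Both $p$ and the size of the potential have dropped out. In a normalized eigenstate of $h$ with $\mu>0$ this gives $E\langle W\rangle\ge\kappa\mu$. Since $W$ is unitary, $|\langle W\rangle|\le1$, and so
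\begin{equation}
\label{bound}
\Delta(\mu)\ge\kappa\mu,\qquad \Delta_\Omega\ge\kappa\mu_1 .
\end{equation}
This holds for every $N$, every cross section and every quark mass.

\section{Optimal gap for three colors}

We now show that for $N\le3$ the constant in \eqref{bound} cannot be improved for any potential. Write $\kappa'=\inf_{\mu>0}\Delta(\mu)/\mu$. We know that $\kappa'\ge\kappa$, and letting $\mu\to\infty$ in \eqref{h} shows that $\kappa'\le1$. It remains to prove $\kappa'\le\kappa$.

Some cases are immediate. If the spectra of $X$ and $Y$ differ, \eqref{gapless} gives $\kappa'=0$. If $X=Y$, then $\kappa=1$. For the doublet \eqref{doublet} the matrix $U=(b-ia\tau_3)/c$ obeys $UX=YU$, so $\kappa\ge b/c$, while \eqref{doubletgap} gives $\kappa'\le b/c$. Every non-zero pair with equal spectra and $N=2$ is a color rotation of \eqref{doublet}. If $N=3$ and the common spectrum has a double eigenvalue, the two-dimensional eigenspaces of $X$ and $Y$ share a vector. This vector is a free color, on which we take $U=1$. On its orthogonal complement we again have \eqref{doublet}, after a shift of $p$.

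We are left with $N=3$ and three distinct common eigenvalues. Take $X$ diagonal and fix a unitary $U$ with $Y=UXU^\dagger$. Its entries are the overlaps used in \eqref{sextic}. The other unitary choices are $U\Lambda$, with $\Lambda$ diagonal and unitary. For a diagonal unitary matrix $D$ define
\begin{equation}
\gamma(D)=\tfrac12\min_{\|v\|=1}\|(DU+UD)v\| .
\end{equation}
This is half the smallest singular value of $D+UDU^\dagger$, so it does not depend on the choice of $U$. It is also unchanged when $D$ is inverted or multiplied by a phase. We will show that (i) $\kappa'\le\gamma(D)$ for every $D$; (ii) $\gamma(D)\le\kappa$ for some $D$.

Step (i) converts the eigenvalue problem into one for a unitary matrix, much as is done for Andreev levels \cite{beenakker}. For real $p$ and $\nu>0$ let
\begin{equation}
\label{cayley}
D=\frac{p+X-i\nu}{p+X+i\nu},\qquad\text{so that}\qquad UDU^\dagger=\frac{p+Y-i\nu}{p+Y+i\nu}.
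\end{equation}
Then $\gamma(D)$ is the least value of $|\cos\eta|$, where $e^{2i\eta}$ runs over the eigenvalues of the unitary matrix $G=D^\dagger UDU^\dagger$. If $\gamma(D)=1$ there is nothing to prove. Otherwise take the minimizing $\eta\in(0,\pi)$ and its eigenvector $u$, and set
\[
\psi_1=(p+X+i\nu)^{-1}u,\qquad \psi_2=e^{-i\eta}(p+Y+i\nu)^{-1}u .
\]
These obey
\begin{equation}
\label{pair}
(p+Y\pm i\nu)\psi_2=e^{\mp i\eta}(p+X\pm i\nu)\psi_1 .
\end{equation}
The upper sign holds by construction, and the lower sign is the equation $Gu=e^{2i\eta}u$. Put $\mu=\nu/\sin\eta$ and $E=\mu\cos\eta$. Eliminating first $Y$ and then $X$ between the two equations \eqref{pair} gives
\[
(p+X)\psi_1+\mu\psi_2=E\psi_1,\qquad \mu\psi_1-(p+Y)\psi_2=E\psi_2 .
\]
Thus $h(p,\mu)$ has an eigenvalue with $|E|/\mu=\gamma(D)$, and $\kappa'\le\gamma(D)$ for every $D$ of the form \eqref{cayley}.

With three colors these $D$ are enough. Their entries are $e^{-2i\theta_i}$, where $\cot\theta_i=(p+X_i)/\nu$ and $\pi>\theta_1>\theta_2>\theta_3>0$. Such a triple of angles comes from some $p$ and $\nu$ exactly when
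\[
\frac{\cot\theta_3-\cot\theta_2}{\cot\theta_2-\cot\theta_1}=\frac{X_3-X_2}{X_2-X_1}.
\]
Prescribe any positive differences $\theta_1-\theta_2$ and $\theta_2-\theta_3$ with sum less than $\pi$, and shift the three angles together. The left side runs from $\infty$, as $\theta_3\to0$, to $0$, as $\theta_1\to\pi$. So the equation can be solved. Up to a phase, \eqref{cayley} therefore gives every $D$ with distinct entries in one cyclic order on the unit circle. Inversion gives the other order, and continuity of $\gamma$ covers coinciding entries. This completes step (i).

Step (ii) uses convex duality. Similar low-dimensional arguments occur for Doyle's structured singular value with three blocks \cite{doyle} and for minimal Hermitian matrices \cite{andruchow}, but we need no result from those works.

We first note that $\kappa$ is the maximum of $\lambda_{\min}(\re U\Lambda)$ over the convex set of all diagonal $\Lambda$ with $\|\Lambda\|\le1$. This maximum is at least $\kappa$, since the set contains $0$ and the diagonal unitaries. Conversely, suppose $\re U\Lambda\ge\lambda>0$. Then $\Lambda$ is invertible, and $U\Lambda=U'|\Lambda|$ with $U'$ unitary and $U'X=YU'$. For a unit eigenvector $v$ of $U'$ with eigenvalue $e^{i\eta}$ we get $\lambda\le\cos\eta\,\langle v,|\Lambda|v\rangle$. Hence $\cos\eta\ge\lambda$ for every eigenvalue, and so $\kappa\ge\lambda$.

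Now $\lambda_{\min}(\re U\Lambda)$ is the minimum of $\re\tr(\rho U\Lambda)$ over density matrices $\rho$. This function is real bilinear on a product of compact convex sets. By the minimax theorem we may maximize over $\Lambda$ first, with the result
\begin{equation}
\label{dual}
\kappa=\min_{\rho\ge0,\ \tr\rho=1}\ \sum_i|(\rho U)_{ii}| .
\end{equation}
Let $\rho$ be a minimizer. The case $\kappa=1$ is trivial because $\gamma\le1$, which leaves two cases.

Suppose $0<\kappa<1$. Write $\kappa=\cos\eta$ with $0<\eta<\pi/2$, and choose $U$ to be a maximizer in \eqref{kappa}. Then
\[
\kappa\le\re\tr(\rho U)\le\sum_i|(\rho U)_{ii}|=\kappa .
\]
Equality on the left shows that $\rho$ is supported in the sum of the eigenspaces ${\cal V}_\pm$ of $U$ with eigenvalues $e^{\pm i\eta}$. Equality on the right shows that $\rho U$ has a real diagonal. Let $\rho_\pm$ be the diagonal blocks of $\rho$ on ${\cal V}_\pm$. The mixed blocks cancel in
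\[
\rho U-U^\dagger\rho=2i\sin\eta\,(\rho_+-\rho_-).
\]
Hence $\rho_+$ and $\rho_-$ have the same diagonal entries in the eigenbasis of $X$, and each has trace $1/2$. Both ${\cal V}_\pm$ are then non-zero, and one of them is a line. The argument is the same for either, so say $2\rho_+=vv^\dagger$.

We claim that $Dv\in{\cal V}_-$ for some $D$. If ${\cal V}_-$ is also a line, then $2\rho_-=uu^\dagger$ with $|u_i|=|v_i|$, and the claim is clear. Otherwise ${\cal V}_-=v^\perp$. The columns $g_i$ of $(2\rho_-)^{1/2}$ then have lengths $|v_i|$ and satisfy $\sum_iv_ig_i=0$. So the numbers $|v_i|^2$ are the sides of a possibly degenerate triangle. Drawing it in the complex plane gives phases $D_i$ with $\sum_i|v_i|^2D_i=0$, which says that $Dv\perp v$. This proves the claim. It follows that $(DU+UD)v=2\cos\eta\,Dv$, and $\gamma(D)\le\kappa$.

Suppose finally that $\kappa=0$, so that $(\rho U)_{ii}=0$ for all $i$. Together with $\tr\rho=1$ these are seven real linear conditions on the nine-dimensional space of Hermitian matrices. If $\rho$ has rank three, we can move it along a line of solutions until its rank drops. We may therefore write $\rho=RR^\dagger$ with $R$ a $3\times2$ matrix.

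Put $R'=U^\dagger R$. The condition $(\rho U)_{ii}=0$ says that the rows $r_i$ of $R$ and $r'_i$ of $R'$ are orthogonal. So there are real unit vectors ${\bf e}_i$ with
\[
r_i^\dagger r_i=\tfrac12|r_i|^2(1+{\bf e}_i\cdot\boldsymbol\sigma),\qquad
r_i'^\dagger r'_i=\tfrac12|r'_i|^2(1-{\bf e}_i\cdot\boldsymbol\sigma),
\]
where $\boldsymbol\sigma$ here acts on the column index. From $R^\dagger R=R'^\dagger R'$ we get $\sum_i(|r_i|^2+|r'_i|^2)\,{\bf e}_i=0$. The three ${\bf e}_i$ thus lie in a plane through the origin. Multiplying $R$ and $R'$ on the right by a common unitary matrix, we rotate this plane to be orthogonal to the third axis. The rows then take the form $r_i=v_i(1,D_i)$ and $r_i'=v_i'(1,-D_i)$ with $|D_i|=1$. The two columns of $R=UR'$ read $v=Uv'$ and $Dv=-UDv'$. Hence $(DU+UD)v'=0$ with $v'\ne0$, and $\gamma(D)=0$. This completes step (ii).

We have shown that for every simply constant longitudinal chromoelectric background with $N\le3$,
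\begin{equation}
\label{sharp}
\inf_{\mu>0}\frac{\Delta(\mu)}{\mu}=\kappa .
\end{equation}
For massless quarks $\mu_1$ takes all positive values as a given cross section is dilated, and $\kappa\mu_1\le\Delta_\Omega\le\Delta(\mu_1)$. So for any shape, $\kappa$ is exactly the infimum of $\Delta_\Omega/\mu_1$ over the width of the tube.

The proof also gives an explicit test for $\kappa>0$ in the one case where the answer is not yet evident, that of three distinct common eigenvalues. There $\kappa=\min_D\gamma(D)$, so $\kappa>0$ exactly when $\det(1+G)$ never vanishes. Put $w_{ij}=(|U_{ij}|^2+|U_{ji}|^2)/2$. Since $G\in SU(3)$,
\begin{equation}
\det(1+G)=2+2\re\tr G=8\,[1-F(D)],\qquad F(D)=\frac14\sum_{i<j}w_{ij}|D_i-D_j|^2 .
\end{equation}
As $F(1)=0$, the condition is $\max F<1$.

The choice $D={\rm diag}(-1,1,1)$ gives $F=w_{12}+w_{13}=1-|U_{11}|^2$, and similarly for the other indices. If $w_{23}=0$ this choice is the maximum, and the same goes for the other $w_{ij}$. If all $w_{ij}$ are positive, write $w_{ij}=l_il_j$, that is
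\[
l_1=\sqrt{w_{12}w_{13}/w_{23}}\qquad\text{and cyclically.}
\]
Then $4F=(\sum_il_i)^2-|\sum_il_iD_i|^2$. If the $l_i$ obey the triangle inequalities, $\max F=(\sum_il_i)^2/4$. If instead, say, $l_1>l_2+l_3$, then $\max F=l_1(l_2+l_3)=1-|U_{11}|^2$. Thus $\kappa>0$ except in precisely two situations: (i) some diagonal overlap $U_{ii}$ vanishes; (ii) all $w_{ij}>0$ and the $l_i$ are the sides of a possibly degenerate triangle with perimeter at least $2$.

Two examples show what happens outside the doublet family. For maximal mixing, $|U_{ij}|^2=1/3$, no color decouples. Here $\tr G=|\tr D|^2/3$ is real, so $G$ has eigenvalues $1$ and $e^{\pm2i\eta}$ with $4\cos^2\eta=1+\tr G$. Minimizing over $D$ gives $\kappa=1/2$.

Next take $A_0=aI_1$ and $A_x=bI_2$, where the $I_i$ are the spin one generators of $SO(3)\subset SU(3)$ and $a>b>0$. The field strength $-i[A_0,A_x]=abI_3$ is proportional to a conjugate of the Gell-Mann matrix $\lambda^3$, just as in \cite{mst}. However, the null vector of $I_3$ is an eigenvector of $XY$ with eigenvalue $b^2-a^2$. By \eqref{secular} there is a zero mode at $p=0$ whenever $\mu_n^2=a^2-b^2$. Two simply constant tubes with the same field strength can therefore differ in whether they have a gap at all.

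\section{Quarks in flux tubes with chromomagnetic fields}

We now allow all four constant potentials in \eqref{ham}, in a circular tube. We require only axial symmetry up to a constant color rotation. That is, some Hermitian matrix $Q$ commutes with $A_0$ and $A_x$ and obeys $[Q,A_y]=iA_z$, $[Q,A_z]=-iA_y$. One example is the chromomagnetic tube $A_y=\varepsilon\tau_1$, $A_z=\varepsilon\tau_2$, with $Q=\tau_3/2$. Another is $(A_0,A_x,A_y,A_z)=(a\lambda^1,b\lambda^2,\varepsilon\lambda^4,\varepsilon\lambda^5)$, with $Q=\lambda^8/\sqrt3$. It has both kinds of longitudinal field, as well as transverse ones.

Write $H=\alpha_yp_y+\alpha_zp_z+V$. The constant matrix $V$ commutes with $T=Q+s_3/2$, and $-i\partial_\varphi+T$ is conserved. States in which it equals $j$ have the form $e^{i(j-T)\varphi}f(r)$, where $f$ lies in the sum of the eigenspaces of $j-T$ with integer eigenvalues $\ell$. Let $\Pi_\ell$ project on these eigenspaces. The matrices $\alpha_y$ and $s_2$ change $\ell$ by $\pm1$. They therefore exchange the subspaces of even and odd $\ell$, which have a common dimension $N_0$.

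Let $E$ be real and not one of the at most $4N$ eigenvalues of $V$. Then $K=\alpha_y(E-V)$ is invertible. For any constant $v$ the function $e^{iKy}v$ solves the Dirac equation, and so does its rotated form $e^{-iT\theta}e^{iKr\cos(\varphi-\theta)}v$. Averaging over $\theta$ with weight $e^{ij\theta}$, for $v$ in the even subspace, gives the regular solutions
\begin{equation}
\label{regular}
\Psi_v=\sum_\ell i^\ell e^{i\ell\varphi}\,\Pi_\ell J_\ell(Kr)\,v .
\end{equation}
The Bessel function of a matrix is defined here by its power series.

These solutions span a space of dimension $N_0$. Indeed $-\nabla^2\Psi_v=\Psi_{K^2v}$, so the kernel of $v\mapsto\Psi_v$ is invariant under $K^2$. If it were non-zero, it would contain an eigenvector, $K^2v=k^2v$ with $k\neq0$. The even components of \eqref{regular} would then give $J_\ell(kr)\Pi_\ell v=0$ for all $r$, which forces $v=0$.

There are no further regular solutions. Each is fixed by $f(r_0)$ through the radial equation, and current conservation requires $f(r_0)^\dagger\alpha_yf(r_0)=0$. This form has signature $(N_0,N_0)$, so it cannot vanish on a subspace of dimension greater than $N_0$.

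By symmetry it is enough to impose \eqref{bag} at $\varphi=0$, where it reads $f_{\rm even}=s_2f_{\rm odd}$. Hence $E$ is a level with angular momentum $j$ if and only if
\begin{equation}
\label{bessel}
\det\Big[\sum_{\ell\ {\rm even}}i^\ell\,\Pi_\ell J_\ell(Kr_0)-s_2\sum_{\ell\ {\rm odd}}i^\ell\,\Pi_\ell J_\ell(Kr_0)\Big]=0 ,
\end{equation}
with the determinant taken on the even subspace. The eigenvalues of $K$ are the transverse wave numbers allowed at energy $E$. In general several of them enter together, as they do in circular quantum dots with spin-orbit coupling \cite{rashba}.

A chromomagnetic field also appears when the chromoelectric field varies across the tube. We return to an arbitrary cross section and take
\begin{equation}
\label{profile}
A_0=a\tau_1,\qquad A_x=b(y,z)\,\tau_2,\qquad A_y=A_z=0 ,
\end{equation}
with $a\ge0$ constant and $b$ bounded and positive inside $\Omega$. Up to a gauge transformation this includes the electric string of \cite{vach}, with the wall placed no further out than the first zero of its profile. Now $d$ is no longer conserved, but we can still show that the gap is open.

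Put $\Sigma_1=\sigma_1\tau_1$, $\Sigma_3=\sigma_3\tau_1$ and $L=d-i\sigma_2\tau_2b$. The two $\Sigma$'s anticommute with each other and commute with $L$. Multiplying out gives
\begin{equation}
\label{factor}
\tau_1H=p\Sigma_3+\Sigma_1L+a,\qquad
\tau_1H\,(p\Sigma_3+\Sigma_1L-a)=(L-\zeta)(L+\zeta),
\end{equation}
where $\zeta^2=a^2-p^2$. Thus $\zeta$ is either real or imaginary. On each eigenspace of $\sigma_2\tau_2$ we have $L=d-ib$ or $L=d+ib$. The self-adjointness of $d$ and the identity \eqref{balance} then give
\begin{align}
|\im\langle\phi,(L\mp\zeta)\phi\rangle|&=\int_\Omega b\,|\phi|^2 &&\text{for real }\zeta,\label{realz}\\
\re\langle s_3\phi,(L\mp\zeta)\phi\rangle&=M\|\phi\|^2+\frac12\oint_{\partial\Omega}|\phi|^2 &&\text{for imaginary }\zeta.\label{imagz}
\end{align}
A null vector of $L\mp\zeta$ vanishes everywhere in the first case. In the second it vanishes at the wall, and then everywhere by \eqref{carleman}. Since $L$ is a bounded perturbation of $d$, which has compact resolvent, the inverses ${\cal R}_\pm=(L\mp\zeta)^{-1}$ exist. By \eqref{factor} the self-adjoint operator $H$ is then invertible for every $p$. Its eigenvalues are continuous in $p$ and obey $|E|\ge|p|-a-\sup b$. So the gap $\Delta_\Omega$, the infimum of $|E|$ over all levels and all $p$, is positive for every $a$, even for massless quarks.

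If $m_0=\min(M,\inf b)>0$ we can say more. Then \eqref{realz} and \eqref{imagz} give $\|{\cal R}_\pm\|\le1/m_0$. We insert this in $H^{-1}\tau_1=(p\Sigma_3+\Sigma_1L-a){\cal R}_+{\cal R}_-$ and use
\[
2L{\cal R}_+{\cal R}_-={\cal R}_++{\cal R}_-,\qquad 2\zeta{\cal R}_+{\cal R}_-={\cal R}_+-{\cal R}_-,\qquad |p|\le a+|\zeta| .
\]
The result is $\|H^{-1}\|\le2/m_0+2a/m_0^2$ for all $p$, that is
\begin{equation}
\label{profilebound}
\Delta_\Omega\ge\frac{m_0^2}{2(m_0+a)} .
\end{equation}
This bound does not depend on the size or shape of the tube.

\section{Discussion and conclusion}

Our main results are the spectrum \eqref{secular} and the optimal gap law \eqref{bound}, \eqref{sharp}. The first covers every simply constant longitudinal chromoelectric field, and it contains the spectrum of \cite{mst} as the heavy quark limit for a doublet in a circular tube. Emission energies for light quarks in that background should be computed from \eqref{doubletspec} with the roots of \eqref{disc}.

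The second result divides the $SU(3)$ backgrounds into three classes: (i) If $A_x+A_0$ and $A_x-A_0$ have different spectra, a strong enough field fills the whole energy axis. (ii) If the spectra agree and $\kappa>0$, a pair costs at least $2\kappa\mu_1$ at every field strength. The potential can then be scaled up from zero without any level crossing $E=0$. (iii) If the spectra agree and $\kappa=0$, the ratio $\Delta_\Omega/\mu_1$ for massless quarks vanishes or becomes arbitrarily small at suitable widths. The background of \cite{mst} is in the second class, with $\kappa={\cal G}/\sqrt{{\cal G}^2+{\cal G}_1^2}$, while a generic $SU(3)$ potential is in the first. Conclusions about the glasma drawn from the $SU(2)$ example therefore do not carry over automatically.

Some questions remain. The bound \eqref{bound} holds for all $N$, but both steps in the proof of its optimality use $N\le3$, and we make no such claim for larger representations. Equation \eqref{bessel} does not test the finitely many energies, at each $p$, where $K$ is singular. Finally, a quark gap does not imply that the background itself is stable, since uniform non-Abelian fields are known to have unstable gluon modes \cite{bazak}. Whether a wall can remove those modes is a natural next problem.

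\end{document}
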